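\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\I}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Almost non-negative curvature without heat kernels]
{Almost non-negative curvature under the Ricci flow: a proof without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamler, Cabezas-Rivas and Wilking proved that on a non-collapsed manifold, five kinds
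of lower curvature bound survive under the Ricci flow for a uniform time, up to a uniform
factor. We give a simpler proof of their theorem, in all five cases.

The Gaussian heat kernel estimate at the core of their argument is replaced by one
integration by parts, for a weighted $L^p$-norm with $p=1+\sqrt t$. Their separate
curvature computations are replaced by one identity. The persistence of the volume bound
is deduced from Liouville's theorem instead of Cheeger--Colding theory.
\end{abstract}

\maketitle

\section{Introduction and main results}

Several notions of non-negative curvature are preserved by the Ricci flow, and Hamilton's
maximum principle reduces this fact to linear algebra. Negative lower bounds are in general
not preserved. Bamler, Cabezas-Rivas and Wilking \cite{BCRW} discovered that on a
non-collapsed manifold they nevertheless remain under control for a definite time,
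independently of any upper bound on the initial curvature.

The purpose of this paper is to give a simpler proof of their result. Its model case
concerns the curvature operator.

\begin{mainthm}[{\cite[Theorem 1]{BCRW}}]\label{thm:op}
For every $n\ge2$ and $v_0>0$ there are $C,\tau>0$, depending only on $n$ and $v_0$, with
the following property. Suppose that $(M^n,g)$ is complete with bounded curvature, that
all its unit balls have volume at least $v_0$, and that $\Rm_g\ge-\eps$ for some
$\eps\in[0,1]$. Then the Ricci flow starting at $g$ is defined on $[0,\tau]$, and
\[
\Rm_{g(t)}\ge-C\eps,\qquad |\Rm_{g(t)}|\le C/t\qquad\text{for }0<t\le\tau .
\]
\end{mainthm}

Write $\I$ for the curvature operator of the unit sphere. Theorem~\ref{thm:op} is case (1)
of the following statement, which is the one we prove.

\begin{mainthm}[{\cite[Theorem 2]{BCRW}}]\label{thm:main}
For every $n\ge2$ and $v_0>0$ there are $C,\tau>0$, depending only on $n$ and $v_0$, with
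the following property. Let $(M^n,g)$ be complete with bounded curvature, and let $\cC$ be
the cone defined by one of the conditions
\begin{enumerate}
\item non-negative curvature operator,
\item $2$-non-negative curvature operator,
\item non-negative complex sectional curvature (weakly $\mathrm{PIC}_2$),
\item weakly $\mathrm{PIC}_1$,
\item non-negative bisectional curvature, if $(M,g)$ is K\"ahler.
\end{enumerate}
Suppose that $\vol_gB_g(x,1)\ge v_0$ for all $x\in M$ and that $\Rm_g+\eps\I\in\cC$ for
some $\eps\in[0,1]$. Then the Ricci flow starting at $g$ is defined on $[0,\tau]$, it is
K\"ahler whenever $g$ is, and
\[
\Rm_{g(t)}+C\eps\I\in\cC,\qquad |\Rm_{g(t)}|\le C/t\qquad\text{for }0<t\le\tau .
\]
\end{mainthm}

As usual, $n\ge3$ in cases (2) and (4). In case (5) one may also take for $\I$ the
curvature operator of $\C\mathrm P^{n/2}$. Its bisectional curvatures lie in $[1,2]$, so
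this only affects the constants.

In dimension three the theorem is due to Simon \cite{Si}. Richard \cite{Ri} obtained lower
bounds in higher dimensions assuming that $t\cdot\scal$ is small. The general case rests
in \cite{BCRW} on a Gaussian heat kernel bound, which is derived from the corresponding
bound in bounded geometry by an iteration over infinitely many time scales. The local
versions by Hochard \cite{Ho} and Lai \cite{Lai} also go through heat kernel estimates, and
so does the more direct treatment by Lee and Tam \cite[Theorem 1.2]{LT}. The local maximum
principles of \cite[Theorem 1.1]{LT} and \cite{Fl} need no heat kernel, but they require
the subsolution to be non-positive initially, which here means $\eps=0$.

We keep the outline of \cite{BCRW}: comparison with a linear equation, a blow-up argument
and a continuity argument. The three estimates that enter it get different proofs.
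\begin{itemize}
\item The linear equation is handled by Gronwall's lemma
(Proposition~\ref{prop:u}). No heat kernel, Sobolev inequality or iteration appears.
\item The evolution inequality for the curvature follows from one identity
(Lemma~\ref{lem:id}). This replaces the matrix normal forms and the separate K\"ahler
computation of \cite[Section 2]{BCRW}.
\item The loss of volume is bounded by $C\sqrt t$ by averaging over geodesics
(Proposition~\ref{prop:vol}). At this point \cite{BCRW} appeals to
\cite[Corollary 6.2]{Si}, which depends on the volume convergence theorem of Cheeger and
Colding \cite{CC2}.
\end{itemize}
No result of \cite{BCRW} is assumed. Beyond the basic theory of the Ricci flow we use only
the earlier theorem that non-flat ancient solutions with non-negative complex sectional or
bisectional curvature have zero asymptotic volume ratio (Theorem~\ref{thm:avr}). It is
quoted in the same way in \cite{BCRW}. We do not treat the local results of that paper.

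We close the introduction with the main idea. As in \cite{BCRW}, the negative part of the
curvature is at most $C\eps u$, where
\begin{equation}\label{eq:u}
\partial_tu=\Delta u+\scal\cdot u,\qquad u(\cdot,0)=1 .
\end{equation}
So one has to bound $u$ when the potential is only known to be $O(1/t)$, which is not
integrable. Consider $\int u^p\phi\,d\mu_t$, with a Lipschitz weight $\phi$. The potential
contributes $(p-1)/t$ to the growth rate of this integral, and the gradient of the weight
contributes $1/(p-1)$. No constant $p$ makes both terms integrable, but $p=1+\sqrt t$ does.
Moreover, once $u$ has been divided by its supremum, raising the exponent only decreases
the integral. Section~\ref{sec:int} carries this out, after the algebraic preparations of
Section~\ref{sec:alg}. The proof is assembled in Section~\ref{sec:proof}.

\section{Differential inequalities for the curvature}\label{sec:alg}

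\subsection{Background on the five curvature cones}
Let $(\cdot,\cdot)$ be the complex bilinear extension of the Euclidean inner product to
$\Lambda^k\C^n$, and let $|v|^2=(v,\bar v)$. We identify $\Lambda^2\C^n$ with
$\mathfrak{so}(n,\C)$. For an algebraic curvature operator $T$ we write
$T(v,\eta)=(Tv,\eta)$, so that $\I$ is the identity. In case $(j)$ of
Theorem~\ref{thm:main}, $T\in\cC$ means that $T(v,\bar v)\ge0$ for all $v\in S=S_j$, where
\begin{gather*}
S_1=\Lambda^2\C^n,\qquad S_2=\{v:(v,v)=0\},\qquad S_3=\{x\wedge y:x,y\in\C^n\},\\
S_4=S_2\cap S_3,\qquad S_5=\{x\wedge\bar y: x,y\text{ of type }(1,0)\};
\end{gather*}
see \cite[Remark 2]{Wi}. In case (5), all flows and all operators denoted by $\Rm$ are
understood to be K\"ahler. Put
\[
\ell=\min\{a\ge0:\Rm+a\I\in\cC\}.
\]
If $\ell\le1$, then $\Ric\ge-(n-1)$. In case (5), and for $n=2$, this is immediate.
Otherwise it holds because $S\supset S_4$ contains $(e_1+ie_2)\wedge e_3$ for all real
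orthonormal $e_1,e_2,e_3$.

Under the Ricci flow $(\nabla_t-\Delta)\Rm=2Q(\Rm)$, where $\nabla_t$ is the metric
connection in the time direction and
\[
Q(T)(v,\bar v)=|Tv|^2-\tfrac12\tr(\ad_vT\ad_{\bar v}T).
\]
With $\owedge$ the Kulkarni--Nomizu product, so that $\id\owedge\id=2\I$,
\cite[Lemma 2.1]{BW} gives
\begin{equation}\label{eq:BW}
Q(T-a\I)=Q(T)-a\Ric(T)\owedge\id+(n-1)a^2\I\qquad(a\in\R).
\end{equation}
We recall Wilking's inequality together with his proof \cite[Section 1]{Wi}.

\begin{lem}\label{lem:W}
If $T(\eta,\bar\eta)\ge0$ for all $\eta$ in the image of $\ad_v$, then
$Q(T)(v,\bar v)\ge|Tv|^2$. The hypothesis holds if $v$ minimizes $T(v,\bar v)$ on its
$SO(n,\C)$-orbit.
\end{lem}

\begin{proof}
The adjoint of $\ad_v$ is $-\ad_{\bar v}$, so $H=-\ad_{\bar v}T\ad_v$ is non-negative.
Being real, $T$ is also non-negative on the image of $\ad_{\bar v}$, which contains the
image of $H$. Hence $\tr(TH)\ge0$, and this is the first claim. For the second, let
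$v_\zeta=\exp(\zeta\ad_X)v$ and apply $\partial_\zeta\partial_{\bar\zeta}$ to
$T(v_\zeta,\overline{v_\zeta})$ at its minimum $\zeta=0$. This gives
$T([X,v],\overline{[X,v]})\ge0$.
\end{proof}

\subsection{The reaction term}
To estimate the middle term of \eqref{eq:BW} we use the Hermitian form
\[
P_T(v)=\tfrac12\scal(T)|v|^2-(\Ric(T)\owedge\id)(v,\bar v)+T(v,\bar v).
\]
On real planes it is, up to a factor, the $2$-curvature studied by Labbi \cite{La}.
Formula \eqref{eq:wedge} below is also familiar from the $Q$-condition for fermionic
density matrices \cite{GP}.

\begin{lem}\label{lem:id}
If $z_1,\dots,z_n$ is a unitary basis of $\C^n$ and
$K_{ab}=T(z_a\wedge z_b,\bar z_a\wedge\bar z_b)$, then
\begin{equation}\label{eq:perp}
P_T(z_1\wedge z_2)=\sum_{3\le a<b\le n}K_{ab}.
\end{equation}
If $\{\omega_j\}$ is a real orthonormal eigenbasis of $T$, with eigenvalues
$\mu_1\le\mu_2\le\cdots$, then
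\begin{equation}\label{eq:wedge}
P_T(v)=\sum_j\mu_j\,|\omega_j\wedge v|^2\qquad\text{for all }v\in\Lambda^2\C^n .
\end{equation}
\end{lem}

\begin{proof}
For $v=z_1\wedge z_2$ the three terms of $P_T(v)$ are $\sum_{a<b}K_{ab}$,
$-\sum_b(K_{1b}+K_{2b})$ and $K_{12}$. This proves \eqref{eq:perp}. Since
$|\omega_j\wedge z_1\wedge z_2|^2=\sum_{3\le a<b}|(\omega_j,z_a\wedge z_b)|^2$, it follows
that \eqref{eq:wedge} holds for all $v=x\wedge y$. Two Hermitian forms that agree on all
$x\wedge y$ coincide, by polarization in $x$ and then in $y$.
\end{proof}

\begin{lem}\label{lem:P}
Let $T=\Rm+\ell\I$ and $\beta=\frac12(n-2)(n-3)$. Then $P_T(v)\ge-\beta|Tv|$ for every
unit vector $v\in S$.
\end{lem}

\begin{proof}
Recall that $T\in\cC$. In cases (1) and (3), every term of \eqref{eq:wedge}, respectively
\eqref{eq:perp}, is non-negative.

In case (5), write $v=z_1\wedge z_2$ with every $z_a$ of type $(1,0)$ or $(0,1)$. Then
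$K_{ab}\ge0$ if the types of $z_a$ and $z_b$ differ, and $K_{ab}=\ell\ge0$ if they agree.

In case (2) we may assume $\mu_1<0$. As observed in \cite{BCRW}, $|Tv|\ge|\mu_1|$, because
$|\mu_j|\ge|\mu_1|$ for all $j$. By \eqref{eq:wedge},
$P_T(v)\ge\mu_1P_\I(v)=\mu_1\beta\ge-\beta|Tv|$.

In case (4), the sum \eqref{eq:perp} is empty if $n=3$. For $n\ge4$ we may assume that
$v=z_1\wedge z_2\in\Lambda^2\C^4$, that $z_3,z_4\in\C^4$, and that $z_5,\dots,z_n$ are
real. Then $z_3\wedge z_4$ is a multiple of the Hodge dual of $\bar v$ in $\C^4$. So it
lies in $S_4$, and $K_{34}\ge0$. For $b\ge5$, the real quadratic form
$y\mapsto T(y\wedge z_b,y\wedge z_b)$ on $z_b^\perp$ is $2$-non-negative, since
$(e+ie')\wedge z_b\in S_4$ for orthonormal $e,e'\in z_b^\perp$. Its Hermitian extension
therefore has non-negative trace on every complex subspace of dimension at least two. Thus
$\sum_{a=3}^{b-1}K_{ab}\ge0$, and summing over $b$ gives $P_T(v)\ge0$.
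\end{proof}

\begin{prop}\label{prop:Q}
There is $c_n\ge0$ such that every unit $v\in S$ with $\Rm(v,\bar v)=-\ell$ satisfies
\[
2Q(\Rm)(v,\bar v)\ge-\scal\cdot\ell-c_n\ell^2 .
\]
\end{prop}

\begin{proof}
The form $T=\Rm+\ell\I$ is non-negative on $S$ and vanishes at $v$. In cases (1)--(4) the
set $S$ is $SO(n,\C)$-invariant, so Lemma~\ref{lem:W} applies. It also applies in case (5).
Indeed, $T$ and $\ad_v$ preserve $\Lambda^{1,1}=\mathfrak{gl}(n/2,\C)$ and its orthogonal
complement. On the complement $T=\ell\I\ge0$. For $X\in\Lambda^{1,1}$ the curve $v_\zeta$
in the proof of the lemma stays in $S_5$, so $T$ is non-negative on $[X,v]$ as before.

Now \eqref{eq:BW}, $T(v,\bar v)=0$ and $\scal(T)=\scal+n(n-1)\ell$ give
\[
2Q(\Rm)(v,\bar v)\ge2|Tv|^2+2\ell P_T(v)-\scal\cdot\ell-(n-1)(n-2)\ell^2 .
\]
By Lemma~\ref{lem:P}, the first two terms on the right add up to at least
$-\beta^2\ell^2/2$.
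\end{proof}

\subsection{Comparison with the linear equation}
From now on, a \emph{flow} is a complete Ricci flow whose curvature is bounded on compact
time intervals. We use Hamilton's maximum principle in the following form.

\begin{lem}\label{lem:MP}
Consider a flow on $[t_0,t_1]$ and a bounded smooth function $h$ on $M\times[t_0,t_1]$.
Let $N(v)$ stand for either $|v|^2$ or $|(v,v)|$, and let $\delta(x,t)\ge0$ be the least
number such that
\[
F(v):=\Rm(v,\bar v)+hN(v)\ge-\delta\qquad\text{for all unit }v\in S\text{ at }(x,t).
\]
Suppose that $\delta(\cdot,t_0)=0$ and that, for some constant $K$, every unit $v\in S$
with $F(v)=-\delta<0$ satisfies
\begin{equation}\label{eq:null}
2Q(\Rm)(v,\bar v)+N(v)(\partial_t-\Delta)h\ge-K\delta .
\end{equation}
Then $\delta\equiv0$.
\end{lem}

\begin{proof}
Given such a $v$ at $(x,t)$, extend it by parallel transport along radial geodesics, and
then in time using $\nabla_t$. This preserves $S$, $|v|$ and $N(v)$, and $\nabla v$,
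$\Delta v$, $\nabla_tv$ vanish at $(x,t)$. So $-F(v)$ is a smooth lower barrier for
$\delta$ at $(x,t)$. By \eqref{eq:null}, $(\partial_t-\Delta)\delta\le K\delta$ in the
barrier sense wherever $\delta>0$. As $\delta$ is bounded and continuous, the scalar
maximum principle (see \cite[Chapter 12]{Ch}) gives $\delta\equiv0$.
\end{proof}

For a flow on $[0,t_1]$, let $u$ denote the bounded solution of \eqref{eq:u}. It exists by
linear theory, and $|\log u|\le t\sup|\scal|$.

\begin{cor}\label{cor:comp}
If a flow on $[0,t_1]$ satisfies $\ell\le1$ and $\ell(\cdot,0)\le\eps$, then
$\ell\le\eps e^{c_nt}u$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:MP} with $N(v)=|v|^2$ and $h=\eps e^{c_nt}u$. Where $\delta>0$ we
have $\delta=\ell-h$. By Proposition~\ref{prop:Q}, the left side of \eqref{eq:null} is at
least $-(\scal+c_n)\delta$.
\end{proof}

\section{Integral estimates for Ricci flows}\label{sec:int}

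We write $d_t$, $B_t$, $\vol_t$ and $d\mu_t$ for the distance, balls, volume and volume
element of $g(t)$. Throughout this section, $g(t)$ is a flow on $[0,t_1]$, with
$0<t_1\le1$, such that
\begin{equation}\label{eq:hyp}
\Ric\ge-(n-1),\qquad|\Rm|\le\frac At,\qquad
\vol_tB_t(x,r)\ge\kappa r^n\quad(x\in M,\ r\le1).
\end{equation}
The letters $C$ and $c$ denote positive constants depending only on $n,A,\kappa$.
Hamilton's distance estimate (\cite[Theorem 17.2]{Ha}, \cite[Lemma 8.3(b)]{Pe}) states that
distances decrease at a rate of at most $C(n)\sup_M|\Rm|^{1/2}$. Together with the Ricci
bound, it gives
\begin{equation}\label{eq:dist}
g(t)\le e^{2(n-1)t}g(0),\qquad\partial_td_t\ge-\frac C{\sqrt t}\ \text{ a.e.},\qquad
d_t\ge d_0-C\sqrt t .
\end{equation}

\begin{prop}\label{prop:u}
The solution of \eqref{eq:u} satisfies $u\le C$.
\end{prop}

\begin{proof}
Let $L=\sup u$, and choose $x\in M$ and $t'>0$ with $u(x,t')\ge L/2$. Both \eqref{eq:u}
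and \eqref{eq:hyp} persist when $g(t)$ is replaced by $g(t't)/t'$, so we may assume
$t'=1$. For $t\in[0,1]$ put
\[
w=u/L\le1,\qquad p=1+\sqrt t,\qquad\phi=e^{-n\,d_t(x,\cdot)},\qquad
E(t)=\int_Mw^p\phi\,d\mu_t .
\]
The spheres of radius $r$ in $(M,g(0))$ have area at most $Ce^{(n-1)r}$. Hence
\[
E(0)\le C/L .
\]
On $M\times[\frac12,1]$, Shi's estimates \cite{Sh1} bound the derivatives of the curvature
in terms of $n$ and $A$. So interior parabolic estimates give $|\nabla w|\le C$ at $t=1$.
Thus $w(\cdot,1)\ge\frac14$ on $B_1(x,c)$, and
\[
E(1)\ge c .
\]

It remains to show that $E(1)\le CE(0)$. Since $\partial_td\mu_t=-\scal\,d\mu_t$,
\[
E'=\int_M\Big(p\,\frac{\Delta w}{w}+(p-1)\scal+p'\log w-n\,\partial_td_t\Big)
w^p\phi\,d\mu_t .
\]
Here $p'\log w\le0$. Integrating by parts and using $|\nabla\phi|\le n\phi$, we get
\[
\int_Mw^{p-1}\phi\,\Delta w\,d\mu_t
\le\int_M\big(n|\nabla\log w|-(p-1)|\nabla\log w|^2\big)w^p\phi\,d\mu_t
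\le\frac{n^2}{4(p-1)}\,E .
\]
Therefore, for almost every $t$,
\[
E'\le C\Big(\frac1{p-1}+\frac{p-1}t+\frac1{\sqrt t}\Big)E=\frac{3C}{\sqrt t}\,E .
\]
Integration gives $E(1)\le CE(0)$, and so $L\le C$.

These steps are also valid if $M$ is not compact. For $t$ bounded away from $0$, the
quantities $\log w$, $\nabla w$, $\nabla^2w$ and $\partial_td_t/d_t$ are bounded. Moreover,
by \eqref{eq:dist}, $(1+d_t)\phi\,d\mu_t$ is dominated for all $t$ by the finite measure
$C(1+d_0)e^{-nd_0}d\mu_0$. This justifies the integration by parts, and shows that $E$ is
continuous on $[0,1]$ and locally Lipschitz on $(0,1]$.
\end{proof}

Next we turn the control of distances into control of volumes. We do so by averaging over
minimizing geodesics, in the spirit of the segment inequality of \cite{CC1}.

\begin{prop}\label{prop:vol}
For all $x$ and $t$ we have $\vol_tB_0(x,1)\ge\vol_0B_0(x,1)-C\sqrt t$.
\end{prop}

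\begin{proof}
Fix $t$, and let $g=g(0)$ and $\hat g=e^{-2(n-1)t}g(t)\le g$. On the unit tangent bundle
of $g$ consider the function $f(\xi)=1-|\xi|_{\hat g}\ge0$. By \eqref{eq:dist}, every
minimizing unit speed $g$-geodesic $\gamma$ of length at most $1$ satisfies
\begin{equation}\label{eq:seg}
\int f(\gamma'(s))\,ds=\operatorname{length}_g\gamma-\operatorname{length}_{\hat g}\gamma
\le C\sqrt t .
\end{equation}

Choose $r=r(n,\kappa)<1$ such that all $r$-balls of $g$ have volume at most $\kappa/2$.
Let $\Theta$ be the closed set of unit vectors whose geodesics minimize on $[0,r]$. The
annulus $B_0(y,1)\setminus B_0(y,r)$ has volume at least $\kappa/2$, and it is covered by
minimizing geodesics with initial vectors in the fiber $\Theta_y$. By Bishop's comparison,
$\Theta_y$ has measure at least $c$. As thin equatorial bands have small measure,
$\int_{\Theta_y}g(\xi,e)^2d\xi\ge c$ for every unit vector $e$ at $y$. Take for $e$ an
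eigenvector of $g-\hat g$ with the largest eigenvalue $\lambda$. Then
$2f(\xi)\ge1-|\xi|^2_{\hat g}\ge\lambda\,g(\xi,e)^2$, and so
\begin{equation}\label{eq:jac}
1-\frac{d\mu_t}{d\mu_0}(y)\le1-(1-\lambda)^{n/2}\le\frac n2\lambda
\le C\int_{\Theta_y}f\,d\xi .
\end{equation}

Let $\Phi_s$ be the geodesic flow of $g$. Every unit vector $\xi$ satisfies
\[
\int_0^r(\mathbf 1_\Theta f)(\Phi_s\xi)\,ds\le C\sqrt t .
\]
Indeed, if there is a first $s_0\in[0,r]$ with $\Phi_{s_0}\xi\in\Theta$, then the geodesic
minimizes on $[s_0,r]$ and \eqref{eq:seg} applies; otherwise the integral vanishes. Now
integrate over the unit vectors $\xi$ based in $B_0(x,2)$. Since $\Phi_s$ preserves the
Liouville measure, we obtain
\[
r\int_{B_0(x,1)}\int_{\Theta_y}f\,d\xi\,d\mu_0(y)\le C\sqrt t .
\]
Together with \eqref{eq:jac}, this proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

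\subsection{The flow on a uniform time interval}
The upper curvature bound comes from the usual blow-up argument, as in \cite{Si,BCRW}. It
relies on the following extensions of a theorem of Perelman \cite[11.4]{Pe}.

\begin{thm}[{\cite[Lemma 4.5]{CW}, \cite[Theorem 2]{Ni}}]\label{thm:avr}
Let $g(t)$, $t\le0$, be a complete, non-compact, non-flat Ricci flow with bounded
curvature. Suppose that it has non-negative complex sectional curvature, or that it is
K\"ahler with non-negative bisectional curvature. Then $r^{-n}\vol_tB_t(x,r)\to0$ as
$r\to\infty$, for all $x$ and $t$.
\end{thm}

\begin{lem}\label{lem:A}
For every $\kappa>0$ there is $A=A(n,\kappa)$ with the following property. If a flow on
$[0,t_1]$, $t_1\le1$, satisfies $\ell\le1$ and the volume bound in \eqref{eq:hyp}, then
$|\Rm|\le A/t$.
\end{lem}

\begin{proof}
Otherwise there are such flows $g_i$ with $A_i=\sup t|\Rm_{g_i}|\to\infty$. Choose
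$(x_i,s_i)$ with $s_i|\Rm_{g_i}|(x_i,s_i)\ge A_i/2$, and put $\lambda_i=A_i/s_i\to\infty$.
For $t\in[-A_i/2,0]$, the flows $\lambda_ig_i(s_i+t/\lambda_i)$ satisfy $|\Rm|\le2$ and
$\ell\le1/\lambda_i$, and their balls of radius $r\le\sqrt{\lambda_i}$ have volume at least
$\kappa r^n$. Moreover $|\Rm|(x_i,0)\ge\frac12$. By the injectivity radius estimate of
\cite{CGT} and Hamilton's compactness theorem \cite{Ha2}, they subconverge to a complete
non-flat ancient flow. It has bounded curvature, $\Rm\in\cC$ and Euclidean volume growth,
and in case (5) it is K\"ahler. This contradicts Theorem~\ref{thm:avr}: directly in cases
(1), (3), (5), and by Lemma~\ref{lem:anc} below in cases (2), (4), where $S\supset S_4$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:op} and \ref{thm:main}}]
By Bishop--Gromov, the unit balls of $\Lambda g$ have volume at least $c(n)v_0$ for all
$\Lambda\ge1$. After rescaling, it therefore suffices to treat $\eps\le\eps_0$, for a
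constant $\eps_0=\eps_0(n,v_0)>0$ of our choice.

Let $g(t)$ be the maximal flow starting at $g$. It continues as long as its curvature stays
bounded \cite{Sh1}, and it is K\"ahler if $g$ is \cite[Theorem 5.1]{Sh2}. Call
$t_1\in[0,1]$ \emph{good} if the flow is defined on $[0,t_1]$ and satisfies there
\begin{equation}\label{eq:good}
\ell\le1,\qquad\vol_tB_0(x,1)\ge v_0/2\quad\text{for all }x\in M .
\end{equation}
Let $t_1$ be good. Then $\Ric\ge-(n-1)$, and hence $B_0(x,1)\subset B_t(x,e^{n-1})$. By
Bishop--Gromov and Lemma~\ref{lem:A}, \eqref{eq:hyp} holds with $\kappa$ and $A$ depending
only on $n$ and $v_0$. Corollary~\ref{cor:comp} and Propositions~\ref{prop:u}
and~\ref{prop:vol} now give $C_1=C_1(n,v_0)\ge1$ such that
\begin{equation}\label{eq:better}
\ell\le C_1\eps,\qquad\vol_tB_0(x,1)\ge v_0-C_1\sqrt t,\qquad t|\Rm|\le C_1
\qquad\text{on }[0,t_1].
\end{equation}
Set $\eps_0=1/(2C_1)$ and $\tau=\min\{1,(v_0/4C_1)^2\}$.

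At a good time $t_1<\tau$ we then have $\ell\le\frac12$ and
$\vol_{t_1}B_0(x,1)\ge\frac34v_0$. Slightly beyond $t_1$ the curvature is bounded, so for
some $K$ we have $d\mu_t\ge e^{-K(t-t_1)}d\mu_{t_1}$ and, by Lemma~\ref{lem:MP},
$\ell\le\frac12+K(t-t_1)$. Thus all times slightly larger than $t_1$ are good. Since $0$ is
good, the supremum $t^*$ of the good times in $[0,\tau]$ is positive. By the last bound in
\eqref{eq:better} the flow extends past $t^*$, and $t^*$ is good by continuity. Hence
$t^*=\tau$, and \eqref{eq:better} with $t_1=\tau$ is the assertion.
\end{proof}

\subsection{Ancient solutions that are weakly $\mathrm{PIC}_1$}
The following statement, needed only in cases (2) and (4), is part of
\cite[Lemma 4.2]{BCRW}. The proof is a shortened form of the first variation argument given
there. It is written in terms of $|(v,v)|$, which is the weight used by Brendle in
\cite{Br}.

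\begin{lem}\label{lem:anc}
A weakly $\mathrm{PIC}_1$ flow on $(-\infty,0]$ with bounded curvature has non-negative
complex sectional curvature.
\end{lem}

\begin{proof}
Choose $k>0$ with $\Rm\le k\I$ at all times. We first claim that
\begin{equation}\label{eq:start}
\Rm(v,\bar v)+k|(v,v)|\ge0\qquad\text{for all }v\in S_3 .
\end{equation}
There is a real unit bivector $\eta$ with $(v,\eta)=0$ and $v+\C\eta\subset S_3$. If $n=3$,
any unit $\eta$ orthogonal to $\operatorname{Re}v$ and $\operatorname{Im}v$ will do. If
$n\ge4$, assume $v\in\Lambda^2\C^4$ and take $\eta=\eta_++\eta_-$, where
$\eta_\pm\in\Lambda^2_\pm\R^4$ have norm $1/\sqrt2$ and are orthogonal to
$\operatorname{Re}v$ and $\operatorname{Im}v$; then $\eta\wedge\eta=\eta\wedge v=0$. For
$\zeta^2=-(v,v)$, both $v+\zeta\eta$ and $v-\zeta\eta$ lie in $S_4$. Adding the two
corresponding inequalities gives \eqref{eq:start}.

Fix $t_0<0$. We apply Lemma~\ref{lem:MP} on $[t_0,0]$ with
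\[
S=S_3,\qquad N(v)=|(v,v)|,\qquad h(t)=\big(k^{-1}+2(t-t_0)\big)^{-1}.
\]
By \eqref{eq:start}, $\delta(\cdot,t_0)=0$. Let $v$ be as in \eqref{eq:null} and put
$T=\Rm+\delta\I$. The function $G(\eta)=T(\eta,\bar\eta)+hN(\eta)$ is non-negative on $S_3$
and vanishes at $v$. Every complex plane contains an isotropic vector, so we can write
$v=x\wedge y$ with $(x,x)=0$ and $|x|=1$. Let $\eta=x\wedge\bar x$. Then $|\eta|=1$,
$v+\zeta\eta\in S_3$ and $N(v+\zeta\eta)=|(x,y)+\zeta|^2$. Differentiating
$G(v+\zeta\eta)$ in $\bar\zeta$ at $\zeta=0$ gives $T(v,\bar\eta)=-h\cdot(x,y)$. As $N$ is
constant on $SO(n,\C)$-orbits, Lemma~\ref{lem:W} applies and yields
\[
2Q(T)(v,\bar v)\ge2|Tv|^2\ge2|T(v,\bar\eta)|^2=2h^2N(v)=-h'N(v).
\]
By \eqref{eq:BW}, $|Q(T)-Q(\Rm)|$ is at most a constant times $\delta$. So \eqref{eq:null}
holds, and $\Rm(v,\bar v)\ge-h(t)N(v)$ on $S_3$. Now let $t_0\to-\infty$.
\end{proof}

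\medskip
\noindent\emph{Note on Proposition~\ref{prop:u}.} Time-dependent exponents and exponential
weights are classical devices, due to Gross \cite{Gr} and Davies \cite{Da}. In their work
the term produced by varying the exponent is controlled by a logarithmic Sobolev
inequality. Here it has a favorable sign and is discarded.

\end{document}
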